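\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\CD}{\mathbb{C}_{DI}}
\newcommand{\CA}{\mathbb{C}_{DI}^{\mathrm{ad}}}
\newcommand{\CZ}{\mathsf{C}_0}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\allowdisplaybreaks

\begin{document}
\title{Deterministic Identification Over\\ Arbitrarily Varying Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
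\maketitle

\begin{abstract}
The deterministic identification (DI) capacity of a discrete memoryless channel is the logarithm of its number of distinct rows, however noisy the channel is. We ask what remains of this theorem when a jammer who knows the codeword picks the channel for each letter, a problem raised by Ahlswede and Cai in 1999. For every finite arbitrarily varying channel, we show that invertible noise at the output leaves the DI capacity unchanged. A new coding theorem shows that if each letter is received correctly with probability at least $a>\frac12$, the capacity is within $\log 3$ of $\log|\X|$, whatever the alphabet size. Against a jammer who also hears the past outputs, we prove a single-letter strong converse. For a noisy $q$-ary symmetric channel known up to a relative Euclidean error $r<\frac12$, the two capacities are $\log q-O(1)$ and $(1-2r)\log q+O(\log\log q)$. In particular, the Ahlswede--Cai lower bound can miss a constant fraction of the capacity. For Gaussian and Poisson channels with power constraints, both capacities equal the zero-error capacity of the jammed channel without noise. An exact evaluation for general finite channels remains open.
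\end{abstract}

\section{Introduction}

In Shannon's transmission problem \cite{S48}, the receiver has to find the message that was sent. In the identification problem of Ahlswede and Dueck \cite{AD89}, the receiver has one message in mind and only has to decide whether it is the one that was sent. This suits alarms and other event-triggered systems. A randomized encoder can serve a doubly exponential number of messages. Simple devices, such as molecular transmitters, may lack a usable source of randomness, which motivates deterministic identification (DI).

J\'aJ\'a \cite{J85} found that the DI capacity of the binary symmetric channel (BSC) is one bit. Salariseddigh, Pereg, Boche and Deppe \cite{SPBD} proved that for any discrete memoryless channel (DMC) it is the logarithm of the number of distinct rows, as announced in \cite{AD89}. They also treated input constraints and showed that the Gaussian channel has infinite DI capacity. The right scale for continuous inputs turned out to be $2^{Rn\log n}$ \cite{SPBDf,CDBW24}. In this scale the capacity is now known to be $\frac12$ for Gaussian, Bernoulli and Poisson channels \cite{CDBW26a,CDBW26b,HB26}.

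None of these capacities depends on the strength of the noise. The codes use codewords that are very close to each other, and the receiver looks for a small deviation from the expected output statistics. A slight fluctuation of the channel can hide such a deviation. It is therefore natural to ask whether the high rates of DI survive when the channel law is not known exactly.

The standard model for this question is the arbitrarily varying channel (AVC) \cite{BBT60}. Ahlswede and Cai \cite{AC99} studied identification over an AVC whose jammer knows the codeword. Randomized encoding is useless against this jammer, so DI is the whole identification problem in this model. They gave a lower bound on the capacity and called its determination a formidable problem.

In this paper we prove the following.
\begin{enumerate}
\item The DI capacity of any finite AVC is unchanged when the output is passed through a DMC with linearly independent rows (Corollary~\ref{Co.Noise}).
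\item There is a single-letter lower bound that involves a second moment in place of an entropy (Theorem~\ref{Th.Direct}). If, in every state, the letter sent is received with probability at least $a$ and each other letter with probability at most $b<a$, it gives
\begin{align}
\log|\X|-\log(1+1/a)\leq\CD(\W)\leq\log|\X| \;.
\label{Eq.Intro}
\end{align}
A jammer who may corrupt each letter with probability $0.49$ thus costs at most $\log3$ bits per letter. In transmission it costs at least $49\%$ of the rate.
\item If the jammer also hears the past outputs, every DI code is a transmission code for certain auxiliary DMCs. This gives a strong converse (Theorem~\ref{Th.Converse}). For a family of symmetric channels, each of the two bounds is asymptotically tight for its jammer, and hearing the outputs can destroy an arbitrarily large fraction of the capacity (Theorem~\ref{Th.Sym}).
\item For Gaussian noise, Poisson noise and a general class of other noise laws, the DI capacity is a zero-error capacity in which the noise does not appear (Theorems~\ref{Th.Ident} and~\ref{Th.GP}).
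\end{enumerate}

The direct part does not use typicality. Our receiver computes a weighted count of the competing codewords that could explain the output. This count is far too large for a union bound. However, it is almost equal to its average over the random choice of the codebook, and the receiver subtracts this average. What is left is a fluctuation of square-root size. In the converse, the jammer tells the receiver nothing at all: it makes the output of a randomly chosen wrong codeword follow a fixed product distribution.

\section{Definitions and Related Works}

This section treats finite alphabets. Continuous channels are defined in Section~\ref{Sec.Cont}.

\subsection{Notation}
Logarithms are to base $2$, $H_2$ is the binary entropy function and $d_H$ is the Hamming distance. For $g:\Y^k\to\mathbb{R}$ and a tuple $\bpi=(\pi_1,\ldots,\pi_k)$ of vectors in $\mathbb{R}^{\Y}$, we write
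\begin{align}
\ip{g}{\bpi}=\sum_{y^k\in\Y^k}g(y^k)\prod_{t=1}^k\pi_t(y_t) \;.
\end{align}
This is linear in each $\pi_t$. For probability vectors it is the mean of $g$ under their product. We use the Gilbert bound in the following form. Over an alphabet of size $M$, there is a code of length $N$ and minimum distance at least $\delta N$ with at least $M^{(1-\delta)N}2^{-N}$ words. For $\delta\leq\frac12$, the factor $2^{-N}$ can be replaced by $2^{-NH_2(\delta)}$. The inequalities of Hoeffding, Azuma and Bernstein can be found in \cite{BLM,AS}.

\subsection{Channel Description}
An AVC $\W$ is a family of stochastic matrices $W(y|x,s)$ from a finite set $\X$ to a finite set $\Y$. The state $s$ ranges over an arbitrary set. Let
\begin{align}
K_x=\text{closed convex hull of }\{W(\cdot|x,s)\}_s \;,\qquad K_u=K_{u_1}\times\cdots\times K_{u_n}\quad(u\in\X^n) \;.
\end{align}
The jammer knows the input word $u$. We consider two kinds of jammer.
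\begin{itemize}
\item The \emph{standard} jammer, as in \cite{AC99}, chooses $\bpi\in K_u$. The outputs $Y_t\sim\pi_t$ are then independent.
\item The \emph{adaptive} jammer also hears the past outputs, as in \cite{BBT60}. It can produce any law of $Y^n$ such that, for all $t$, the conditional law of $Y_t$ given $Y^{t-1}$ lies in $K_{u_t}$.
\end{itemize}
The probability of an event is affine and continuous in each single choice of the jammer. Passing from the states to the closed convex hulls therefore does not change any worst-case error probability.

\subsection{Coding}
\begin{definition}\label{Def.Code}
An $(M,n,\lambda_1,\lambda_2)$ DI code consists of a codebook $\U\subseteq\X^n$ with at least $M$ words and sets $\D_u\subseteq\Y^n$, $u\in\U$, such that for every strategy of the jammer
\begin{align}
\Pr(Y^n\notin\D_u\mid u\text{ sent})\leq\lambda_1 \;,\qquad
\Pr(Y^n\in\D_u\mid v\text{ sent})\leq\lambda_2 \;,
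\end{align}
for all $u\in\U$ and $v\in\U\setminus\{u\}$. A rate $R$ is achievable if, for all $\lambda_1,\lambda_2>0$, there are $(2^{nR},n,\lambda_1,\lambda_2)$ codes for all large $n$. The supremum of the achievable rates is denoted by $\CD(\W)$ for the standard jammer and by $\CA(\W)$ for the adaptive jammer.
\end{definition}

Join two letters $x,x'$ by an edge if $K_x\cap K_{x'}\neq\emptyset$, and let $\CZ(\W)$ be the zero-error capacity of this graph \cite{S56}. If $\lambda_1+\lambda_2<1$, two codewords cannot produce the same output law. Hence
\begin{align}
\CA(\W)\leq\CD(\W)\leq\CZ(\W)\leq\log|\X| \;.
\label{Eq.Pair}
\end{align}
The bound $\CZ$ only expresses that each \emph{pair} of codewords can be told apart. Identification needs a single test for $u$ that works against all other codewords.

\subsection{Related Work}
Our starting point is the case without a jammer, where (\ref{Eq.Pair}) gives the right value.
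\begin{theorem}[see \cite{SPBD}]\label{Th.DMC}
The DI capacity of a DMC is the logarithm of the number of distinct rows of its matrix.
\end{theorem}

Ahlswede and Cai \cite{AC99} observed that the AVC problem becomes Shannon's zero-error problem when all matrices are $0$-$1$ valued, as it does for transmission \cite{A70}. They related it to separation codes, in which the receiver decides between two given codewords. Their lower bound has the form
\begin{align}
\max_P\;\min\; I(X';X,Y) \;,
\label{Eq.AC}
\end{align}
where the minimum is over a class of triples with $P_X=P_{X'}=P$ in which $Y$ is a legitimate output for both $X$ and $X'$. We only use that this class contains every Markov chain $X-X'-Y$ with these marginals and with $P_{Y|X}(\cdot|x),P_{Y|X'}(\cdot|x)\in K_x$ for all $x$.

Rosenberger, Ibrahim, Deppe and Ferrara \cite{RIDF} derived a lower bound for AVCs with state constraints and applied it to multiple-access channels. Randomized identification against a jammer who does not see the codeword is a different problem, treated for example in \cite{BDW}. For a test between two convex sets of distributions, Brand\~ao, Harrow, Lee and Peres \cite{BHLP} proved that adaptivity does not change the optimal error exponent. We will see that in identification it changes even the capacity.

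\section{Main Results -- Finite Alphabets}

\subsection{Channel Reduction}
We first show that noise can be stripped from the channel. To this end we replace decoding sets by arbitrary real functions.

\begin{definition}[Signed code]
A set $\U\subseteq\X^k$ is a signed code with error $\lambda$ if for every $u\in\U$ there is a function $g_u:\Y^k\to\mathbb{R}$ with
\begin{align}
|\ip{g_u}{\bpi}|&\leq\lambda &&\text{for all }\bpi\in K_u \;,\\
\ip{g_u}{\bpi}&\geq1 &&\text{for all }\bpi\in K_v,\ v\in\U\setminus\{u\} \;.
\end{align}
Let $M_k(\lambda)$ be the largest size of such a set.
\end{definition}

Only the means of $g_u$ are constrained. Its values may be huge and of either sign.

\begin{lemma}\label{Lem.Signed}
For every AVC,
\begin{align}
\CD(\W)=\lim_{\lambda\downarrow0}\;\sup_{k\geq1}\;\frac1k\log M_k(\lambda) \;.
\end{align}
\end{lemma}
The proof, by concatenation, is in Appendix~\ref{App.Signed}.

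\begin{corollary}\label{Co.Noise}
Let $\W V$ be the AVC $\W$ followed by a DMC $V$ whose rows are linearly independent. Then $\CD(\W V)=\CD(\W)$.
\end{corollary}
\begin{proof}
The mean of a function $g'$ of the new output is $\ip{V^{\otimes k}g'}{\bpi}$. The matrix $V^{\otimes k}$ has full row rank, so every function on $\Y^k$ has the form $V^{\otimes k}g'$. The two channels therefore have the same signed codes.
\end{proof}
Undoing noise with signed unbiased estimators is a familiar device in statistics, for instance in population recovery \cite{MS13}. It increases the variance, but for identification this has no effect on the rate.

\subsection{Capacity Theorems}
Call a family of functions $\varphi_{x,x'}:\Y\to\mathbb{R}$, $x,x'\in\X$, a \emph{score} if $\varphi_{x,x}\equiv1$ for all $x$ and
\begin{align}
|\ip{\varphi_{x,x'}}{\pi}|<\ip{\varphi_{x,x''}}{\pi}
\qquad\text{for all }x,\ \text{all }x'\neq x''\text{ and all }\pi\in K_{x''} \;.
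\label{Eq.Score}
\end{align}
Here $x$ is the letter being tested and $x''$ is the letter that was sent. Define
\begin{align}
\Gamma(\varphi)=\max_{x,x''\in\X}\;\max_{\pi\in K_{x''}}\;
\sum_{x'\in\X}\frac{\ip{\varphi_{x,x'}}{\pi}^2}{\ip{\varphi_{x,x''}}{\pi}^2}\;\geq\;1 \;.
\label{Eq.Gamma}
\end{align}

\begin{theorem}\label{Th.Direct}
For every AVC and every score $\varphi$,
\begin{align}
\CD(\W)\geq\log|\X|-\log\Gamma(\varphi) \;.
\end{align}
\end{theorem}
The proof is in Subsection~\ref{Sub.Direct}. The theorem may also be applied to any subset of the input alphabet.

\begin{corollary}\label{Co.Gap}
Let $\X\subseteq\Y$ and $a>b\geq0$. Suppose that $W(x|x,s)\geq a$ and $W(x'|x,s)\leq b$ for all states $s$ and all distinct $x,x'\in\X$. Then (\ref{Eq.Intro}) holds. In particular, $\CD(\W)\geq\log|\X|-\log3$ whenever $W(x|x,s)\geq a>\frac12$ for all $x$ and $s$.
\end{corollary}
\begin{proof}
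Take $\kappa$ with $\kappa b<1<\kappa a$, and put $\varphi_{x,x'}(y)=\kappa\ind{y=x'}$ for $x'\neq x$. This is a score, and the denominators in (\ref{Eq.Gamma}) are at least $1$. The terms $x'=x''$ and $x'=x$ contribute at most $1$ each. Since $\sum_{x'\neq x''}\pi(x')^2\leq b(1-a)$, we get $\Gamma(\varphi)\leq2+\kappa^2b(1-a)$. As $\kappa\downarrow1/a$, the right side tends to $2+b(1-a)/a^2\leq1+1/a$.
\end{proof}

We turn to the adaptive jammer. Let $Q(\ell|x)$ be an auxiliary DMC with input alphabet $\X$ and no unused outputs. Each output $\ell$ leaves a list $N(\ell)=\{x:Q(\ell|x)>0\}$ of possible inputs. A \emph{selection} is a map $\xi$ with $\xi(\ell)\in N(\ell)$ for all $\ell$.

\begin{definition}[Maskable channel]
The DMC $Q$ is maskable for $\W$ if for every $x\in\X$ there is $\pi_x^*\in K_x$ such that
\begin{align}
\pi_x^*\in\sum_{\ell}Q(\ell|x)\,K_{\xi(\ell)}\qquad\text{for every selection }\xi \;,
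\label{Eq.Mask}
\end{align}
where the sum is a Minkowski sum.
\end{definition}
In words, however $x$ is replaced by a letter from its random list, the jammer can restore one fixed output law.

\begin{theorem}\label{Th.Converse}
Let $Q$ be maskable for $\W$, with Shannon capacity $\mathsf{C}(Q)$, and let $\lambda_1+\lambda_2<1$. Every $(M,n,\lambda_1,\lambda_2)$ DI code against the adaptive jammer satisfies $\log M\leq n\mathsf{C}(Q)+O(\sqrt n)$. Hence
\begin{align}
\CA(\W)\leq\inf_{Q\text{ maskable}}\mathsf{C}(Q) \;.
\end{align}
\end{theorem}
The proof is in Subsection~\ref{Sub.Converse}. For a DMC, the map from a letter to its row is maskable, which recovers the converse of Theorem~\ref{Th.DMC}. The bound can also be smaller than $\CZ$, as the next statement shows for pairwise disjoint sets $K_x$.

\begin{corollary}
If $|\X|\geq2$ and every $K_x$ has nonempty interior in the hyperplane $\sum_y\pi(y)=1$, then $\CA(\W)<\log|\X|$.
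\end{corollary}
\begin{proof}
Choose interior points $\pi_x^*$. For small $\delta>0$, we have $(\pi_x^*-\delta\pi_{x'}^*)/(1-\delta)\in K_x$ for all $x,x'$. The erasure channel with erasure probability $\delta$ is then maskable, and its capacity is $(1-\delta)\log|\X|$.
\end{proof}

The two theorems determine both capacities of an uncertain symmetric channel to leading order. Let $\X=\Y=\{1,\ldots,q\}$, let $e_x$ be the point mass at $x$, and put $T(z)=(1-\tau)(\frac1q,\ldots,\frac1q)+\tau z$. The $q$-ary symmetric channel has the rows $T(e_x)$. Let $\W_{q,\tau,r}$ be the AVC with
\begin{align}
K_x=\Big\{T(e_x+d)\;:\;\sum_yd(y)=0,\ \|d\|_2\leq r\Big\} \;.
\end{align}
For $\tau\leq1/q$ and $r<\frac12$, these are sets of probability vectors, and they are pairwise disjoint. Thus $\CZ=\log q$, while the transmission capacity is at most $\tau\log q<1$.

\begin{theorem}\label{Th.Sym}
For $q\geq2$, $0<\tau\leq1/q$ and $0<r<\frac12$,
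\begin{align}
\log q-\log3&\leq\CD(\W_{q,\tau,r})\leq\log q \;,\label{Eq.Sym1}\\
(1-2r)\log q-1&\leq\CA(\W_{q,\tau,r})\leq(1-2r)\log q+\log\log q+\tfrac52 \;.\label{Eq.Sym2}
\end{align}
\end{theorem}
The proof is in Subsection~\ref{Sub.Sym}. For $r$ near $\frac12$ and $q$ large, the ratio $\CA/\CD$ is as small as we like.

\begin{remark}
The bound (\ref{Eq.AC}) misses a constant fraction of $\CD(\W_{q,\tau,r})$ as $q\to\infty$. Given $P$, put $\delta=r/\sqrt2$. Let $X'=X$ with probability $1-\delta$, and otherwise let $X'$ be a fresh sample from $P$. Let $Y\sim T(e_{X'})$. Then $P_{Y|X}(\cdot|x)=T(e_x+\delta(P-e_x))\in K_x$, and
\begin{align}
I(X';X,Y)\leq I(X';X)+I(X';Y)\leq(1-r/\sqrt2)\log q+1 \;.
\end{align}
\end{remark}

\begin{example}\label{Ex.BSC}
Consider a BSC whose crossover probability is chosen by the jammer from $[\epsilon_1,\epsilon_2]$, where $0\leq\epsilon_1<\epsilon_2<\frac12$. Put $p=(\epsilon_2-\epsilon_1)/(1-2\epsilon_1)$. Then
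\begin{align}
\CD(\W)\geq\max\big\{1+\log(1-p),\;1-106\,p^{4/3}\big\} \;,\qquad
\CA(\W)\leq1-\frac{p}{1-p} \;.
\label{Eq.BSC}
\end{align}
So J\'aJ\'a's rate of one bit is stable to first order in $p$ against the standard jammer, but not against the adaptive one.

Indeed, $\W$ is the channel with crossover range $[0,p]$ followed by a fixed BSC with crossover probability $\epsilon_1$. For the lower bounds we may therefore take the range to be $[0,p]$, by Corollary~\ref{Co.Noise}. The score $\varphi_{x,x'}(y)=\ind{y=x'}/\sqrt{p(1-p)}$, $x'\neq x$, has $\Gamma=1/(1-p)$, which gives the first term. The second term is proved in Appendix~\ref{App.BSC}. For the upper bound, $\delta=p/(1-p)$ solves $(1-\delta)\epsilon_1+\delta(1-\epsilon_2)=\epsilon_2$. The erasure channel with erasure probability $\delta$ is thus maskable, with $\pi_x^*$ the row of crossover probability $\epsilon_2$.
\end{example}

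\subsection{Achievability Proof}\label{Sub.Direct}
We prove Theorem~\ref{Th.Direct}. Put $q=|\X|$, and fix $\Gamma>\Gamma(\varphi)$, $\epsilon>0$ and $0<\eta<\frac14$. We construct signed codes with error $2\eta/(1-3\eta)$ whose rate tends to $\log q-\log\Gamma-\epsilon$. By Lemma~\ref{Lem.Signed}, this suffices. As is usual for AVCs \cite{A78,A80}, we handle all state sequences at once with a doubly exponential tail bound.

First we make the set of states finite. The strict inequalities (\ref{Eq.Score}), and the bound $\Gamma$ on the sums in (\ref{Eq.Gamma}), hold on a neighborhood of $K_{x''}$ in the hyperplane $\sum_y\pi(y)=1$. Cover $K_{x''}$ by finitely many simplices inside this neighborhood, and let $F_{x''}$ be the set of their vertices. These vectors may have negative entries, which does no harm. By finiteness there is $\theta\in(0,1)$ with
\begin{align}
|\ip{\varphi_{x,x'}}{\pi}|\leq\theta\,\ip{\varphi_{x,x''}}{\pi}\qquad(x'\neq x'',\ \pi\in F_{x''}) \;.
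\label{Eq.Theta}
\end{align}
Moreover $\ip{\varphi_{x,x''}}{\pi}\geq1$ on $F_{x''}$. This is clear for $x''=x$, and otherwise it follows from (\ref{Eq.Theta}) with $x'=x$.

For $u,w\in\X^k$, define
\begin{align}
\Phi_{u,w}(y^k)=\prod_{t=1}^k\varphi_{u_t,w_t}(y_t) \;.
\end{align}
Given $u,v\in\X^k$ and $\bpi\in F_v=F_{v_1}\times\cdots\times F_{v_k}$, put $a_w=\ip{\Phi_{u,w}}{\bpi}/\ip{\Phi_{u,v}}{\bpi}$. All these quantities factor over the positions, so
\begin{align}
\ip{\Phi_{u,v}}{\bpi}\geq1 \;,\qquad a_v=1 \;,\qquad |a_w|\leq\theta^{d_H(v,w)} \;,\qquad \sum_{w\in\X^k}a_w^2\leq\Gamma^k \;.
\label{Eq.Coeff}
\end{align}

\subsubsection*{The Codebook}
Let $\alpha=2^{-k\epsilon}\Gamma^{-k}$, and let $B_w$, $w\in\X^k$, be independent $\text{Bernoulli}(\alpha)$ variables. Choose $\delta>0$, independent of $k$, so small that a Hamming ball of radius $\delta k$ has size $S\leq2^{k\epsilon/2}$. Take $k$ large enough that $\alpha\leq\alpha S\leq\eta$. Define
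\begin{align}
\U=\{v: B_v=1,\text{ and }B_w=0\text{ whenever }0<d_H(v,w)\leq\delta k\} \;.
\end{align}
Then $\mathbb{E}|\U|\geq(1-\eta)\alpha q^k$.

\subsubsection*{Decoding}
The test function for $u$ is
\begin{align}
g_u=\sum_{w\in\X^k\setminus\{u\}}(B_w-\alpha)\,\Phi_{u,w} \;.
\label{Eq.Test}
\end{align}
The sum runs over all other words, not only over the codewords.

\subsubsection*{Error Analysis}
For each triple $(u,v,\bpi)$ with $u,v\in\X^k$ and $\bpi\in F_v$, let
\begin{align}
Z(u,v,\bpi)=\sum_{w\neq u:\;d_H(v,w)>\delta k}(B_w-\alpha)\,a_w \;.
\end{align}
The coefficients $a_w$ are not random. By (\ref{Eq.Coeff}), the summands are independent, centered and bounded by $\theta^{\delta k}$, and their variances add up to at most $\alpha\Gamma^k=2^{-k\epsilon}$. Bernstein's inequality gives
\begin{align}
\Pr\big(|Z(u,v,\bpi)|>\eta\big)\leq2\exp\Big(-\frac{\eta^2}{2\cdot2^{-k\epsilon}+\frac23\eta\,\theta^{\delta k}}\Big) \;.
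\end{align}
This is doubly exponentially small in $k$, and the number of triples is only exponential. For large $k$, the event $\mathcal{E}$ that $|Z|>\eta$ for some triple thus has probability at most $\eta\alpha$. Consequently
\begin{align}
\mathbb{E}\big[\,|\U|\,\mathbf{1}_{\mathcal{E}^c}\big]\geq(1-\eta)\alpha q^k-q^k\Pr(\mathcal{E})\geq\tfrac12\alpha q^k \;.
\end{align}
Fix a realization outside $\mathcal{E}$ with $|\U|\geq\frac12\alpha q^k$.

Let $u,v\in\U$ and $\bpi\in F_v$. Split the sum (\ref{Eq.Test}) according to the distance between $w$ and $v$. Since $v\in\U$, we obtain
\begin{align}
\frac{\ip{g_u}{\bpi}}{\ip{\Phi_{u,v}}{\bpi}}
=(1-\alpha)\ind{v\neq u}\;-\;\alpha\!\!\sum_{w\neq u:\;0<d_H(v,w)\leq\delta k}\!\!a_w\;+\;Z(u,v,\bpi) \;.
\end{align}
The last two terms are each at most $\eta$ in absolute value. The denominator equals $1$ if $v=u$, and is at least $1$ otherwise. Therefore
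\begin{align}
|\ip{g_u}{\bpi}|\leq2\eta\quad(v=u) \;,\qquad\qquad \ip{g_u}{\bpi}\geq1-3\eta\quad(v\neq u) \;.
\label{Eq.Final}
\end{align}
By linearity in each $\pi_t$, these bounds extend from $F_v$ to $K_v$. The functions $g_u/(1-3\eta)$ make $\U$ a signed code with the required error and rate. \qed

\subsection{Converse Proof}\label{Sub.Converse}
Theorem~\ref{Th.Converse} rests on an exact coupling. The difficulty is that a competing codeword can be chosen only after all $n$ lists are known, so each of its letters may depend on all of them. We deal with this by conditioning on the past outputs and the future lists. This choice is borrowed from the converse of Gel'fand and Pinsker \cite{GP80}.

\begin{lemma}\label{Lem.Couple}
Let $Q$ be maskable, let $u\in\X^n$, and let $L^n\sim Q^n(\cdot|u)$. Let $U'\in\X^n$ be any function of $L^n$ with $U'_t\in N(L_t)$ for all $t$. Then there is a random sequence $Y^n$ such that
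\begin{enumerate}
\item the law of $Y_t$ given $(L^n,Y^{t-1})$ lies in $K_{U'_t}$ for every $t$;
\item $Y^n$ has the product law $\pi^*_{u_1}\times\cdots\times\pi^*_{u_n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x\in\X$, let $\mathcal{N}_x$ be the set of probability vectors $\nu$ on $\X$ with $\pi^*_x\in\sum_{x'}\nu(x')K_{x'}$. A convex set $K$ satisfies $\beta K+\beta'K=(\beta+\beta')K$ for $\beta,\beta'\geq0$. Hence $\mathcal{N}_x$ is convex, and by (\ref{Eq.Mask}) it contains the law of $\xi(L)$ for $L\sim Q(\cdot|x)$ and every selection $\xi$. A randomized choice from $N(L)$ is a mixture of selections, so its law is in $\mathcal{N}_x$ too.

We construct $Y_1,Y_2,\ldots$ in turn so that the following holds for each $t$:
\begin{align}
Y_1,\ldots,Y_t,L_{t+1},\ldots,L_n\text{ are independent, and }Y_i\sim\pi^*_{u_i}\text{ for }i\leq t \;.
\label{Eq.Ind}
\end{align}
This is true for $t=0$. Assume it for $t-1$, and put $H=(Y^{t-1},L_{t+1},\ldots,L_n)$. Given $H=h$, the variable $L_t$ still has the law $Q(\cdot|u_t)$, and $U'_t$ is a randomized choice from $N(L_t)$. The conditional law $\nu_h$ of $U'_t$ therefore belongs to $\mathcal{N}_{u_t}$. So there are $\pi_{h,x'}\in K_{x'}$ with
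\begin{align}
\sum_{x'}\nu_h(x')\,\pi_{h,x'}=\pi^*_{u_t} \;.
\end{align}
Given $(L^n,Y^{t-1})$, draw $Y_t$ from $\pi_{H,U'_t}$. The first claim then holds at time $t$. Given $H=h$, the law of $Y_t$ is $\pi^*_{u_t}$ for every $h$, which proves (\ref{Eq.Ind}) for $t$. The case $t=n$ is the second claim.
\end{proof}

Now take a DI code $\U$ against the adaptive jammer. Fix $u\in\U$ and let $L^n\sim Q^n(\cdot|u)$. The set $N(L_1)\times\cdots\times N(L_n)$ contains $u$. If it contains another codeword, let $U'$ be the first such codeword in a fixed order. Otherwise let $U'=u$. Take $Y^n$ from Lemma~\ref{Lem.Couple}.

By the second claim, the law of $Y^n$ is a possible output law for $u$. By the first claim and convexity, the law of $Y^n$ given $U'=v$ is one that the adaptive jammer can produce from $v$. Thus
\begin{align}
1-\lambda_1\leq\Pr(Y^n\in\D_u)\leq\Pr(U'=u)+\lambda_2 \;.
\end{align}
So with probability at least $1-\lambda_1-\lambda_2$, the word $u$ is the only codeword compatible with $L^n$. This holds for every $u\in\U$. Hence $\U$ is a transmission code for $Q$ with maximal error at most $\lambda_1+\lambda_2<1$. By Wolfowitz's strong converse \cite{W57}, every such code satisfies $\log|\U|\leq n\mathsf{C}(Q)+O(\sqrt n)$, with a constant that depends only on $Q$ and on the error. \qed

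\subsection{The Symmetric Channel}\label{Sub.Sym}
We prove Theorem~\ref{Th.Sym}. Define $f_x(y)=\big(\ind{y=x}-(1-\tau)/q\big)/\tau$, so that
\begin{align}
\ip{f_x}{T(e_{x''}+d)}=\ind{x=x''}+d(x) \;.
\label{Eq.Unbiased}
\end{align}

\subsubsection*{Standard Jammer}
Put $\varphi_{x,x'}=2f_{x'}$ for $x'\neq x$. Since $2r<1<2(1-r)$, this is a score. The denominators in (\ref{Eq.Gamma}) are at least $1$, so $\Gamma(\varphi)\leq2+4r^2<3$. Theorem~\ref{Th.Direct} gives (\ref{Eq.Sym1}).

\subsubsection*{Adaptive Jammer, Direct Part}
Take a Gilbert code of relative distance $2r+2\eta<1$, and accept $u$ if $\sum_tf_{u_t}(Y_t)\geq n(1-r-\eta)$. By (\ref{Eq.Unbiased}), the conditional means of the summands given the past add up to at least $n(1-r)$ if $u$ is sent. If $v\neq u$ is sent, they add up to at most $n(1+r)-d_H(u,v)\leq n(1-r-2\eta)$. Both errors vanish by Azuma's inequality. Letting $\eta\downarrow0$ gives the lower bound in (\ref{Eq.Sym2}).

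\subsubsection*{Adaptive Jammer, Converse Part}
Let $\beta=1/\log q$, so that $1/(q-1)\leq\beta\leq1$, and let $\delta=2r/\sqrt{1+5\beta}$. On input $x$, the channel $Q$ outputs $(0,\{x\})$ with probability $1-\delta$. With probability $\delta$ it outputs $(1,J)$, where the set $J$ contains $x$ and contains each other letter independently with probability $\beta$.

Fix $x$ and a selection $\xi$, and let $\nu$ be the law of the selected letter. Then $1-\delta\leq\nu(x)\leq1$, and $\nu(x')\leq\delta\beta$ for $x'\neq x$. Let $c_x$ be the probability vector that has mass $1-\delta/2$ at $x$ and is uniform elsewhere. The vector $d=c_x-\nu$ has sum zero, and
\begin{align}
\|d\|_2^2\leq\frac{\delta^2}4+\sum_{x'\neq x}\big(\nu(x')^2+c_x(x')^2\big)
\leq\frac{\delta^2}4+\delta^2\beta+\frac{\delta^2}{4(q-1)}\leq\frac{\delta^2}4(1+5\beta)=r^2 \;.
\end{align}
Therefore $T(c_x)=\sum_{x'}\nu(x')T(e_{x'}+d)$ lies in $\sum_{x'}\nu(x')K_{x'}$. A selection that picks $x$ whenever possible shows that $T(c_x)\in K_x$. So $Q$ is maskable with $\pi_x^*=T(c_x)$.

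Let $Q_0$ be the following law. With probability $1-\delta$ it outputs the flag $0$ and a uniform singleton. Otherwise it outputs the flag $1$ and a set that contains each letter independently with probability $\beta$. Then
\begin{align}
\mathsf{C}(Q)\leq\max_xD\big(Q(\cdot|x)\,\|\,Q_0\big)=(1-\delta)\log q+\delta\log(1/\beta) \;.
\end{align}
Since $2r-\frac52\beta\leq\delta\leq1$, Theorem~\ref{Th.Converse} gives the upper bound in (\ref{Eq.Sym2}). \qed

\section{The Gaussian and Poisson Channels}\label{Sec.Cont}

In Lemma~\ref{Lem.Couple}, the jammer exploits the fact that different mixtures of rows give the same output law. For the usual continuous channels this cannot happen, and the capacity can be characterized exactly.

\subsection{Coding With Power Constraints}
The input word must satisfy $\sum_t\phi(u_t)\leq nA$, where $\phi\geq0$ vanishes at some letter. The jammer replaces $u$ by a word $z^n\in\Z^n$ subject to
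\begin{align}
\sum_{t=1}^nc(u_t,z_t)\leq n\Lambda \;,
\label{Eq.Budget}
\end{align}
where $c\geq0$ and $\min_zc(x,z)=0$ for each $x$. The case $\Lambda=0$ describes a jammer that is restricted letter by letter. The output $Y_t$ is drawn from a noise law $V(\cdot|z_t)$ on a measurable space. An adaptive jammer may let $z_t$ depend on $Y^{t-1}$, and must satisfy (\ref{Eq.Budget}) in every realization. Codes and capacities are as in Definition~\ref{Def.Code}.

Call a codebook \emph{$\Lambda$-separated} if it meets the input constraint and no $z^n$ satisfies (\ref{Eq.Budget}) for two different codewords. Let $\CZ(\Lambda)$ be the lower limit, as $n\to\infty$, of the supremum of the rates of such codebooks. This is the zero-error capacity of the jammed channel without noise. As in (\ref{Eq.Pair}), we have $\CA\leq\CD\leq\CZ(\Lambda)$.

The noise is \emph{identifiable} \cite{T61} if $\int V(\cdot|z)\,d\mu(z)=0$ implies $\mu=0$ for finite signed measures $\mu$ on $\Z$.

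\subsection{Main Results -- Identifiable Noise}
\begin{theorem}\label{Th.Ident}
Let $\X$ and $\Z$ be compact metric spaces and let $c$ be continuous. Let $V$ be identifiable and continuous in total variation. Then
\begin{align}
\lim_{\Lambda'\downarrow\Lambda}\CZ(\Lambda')\leq\CA\leq\CD\leq\CZ(\Lambda) \;.
\label{Eq.Sandwich}
\end{align}
All four quantities are equal for $\Lambda=0$, and for all but countably many $\Lambda>0$.
\end{theorem}
\begin{proof}
The functions $z\mapsto\int f\,dV(\cdot|z)$, with $f$ bounded and measurable, form a subspace of the continuous functions on $\Z$. By identifiability, no nonzero signed measure annihilates this subspace. By the Hahn--Banach and Riesz theorems, it is dense. Fix $\eta>0$. Using the uniform continuity of $c$ and a finite net in $\X$, we find uniformly bounded functions $f_x$ with
\begin{align}
\Big|\int f_x\,dV(\cdot|z)-c(x,z)\Big|\leq\eta\qquad\text{for all }x,z \;.
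\end{align}
Take a $(\Lambda+4\eta)$-separated codebook, and accept $u$ if $\sum_tf_{u_t}(Y_t)\leq n(\Lambda+2\eta)$. If $u$ is sent, the conditional means of the summands add up to at most $n(\Lambda+\eta)$. If another codeword is sent, separation forces $\sum_tc(u_t,z_t)>n(\Lambda+4\eta)$, so they add up to more than $n(\Lambda+3\eta)$. Azuma's inequality now proves (\ref{Eq.Sandwich}).

The function $\CZ$ is monotone, so it has at most countably many discontinuities. It remains to show that it is right-continuous at $0$. Take a $0$-separated codebook of length $k$ and finite size $M\geq2$. By compactness, $\sum_{t\leq k}[c(u_t,z_t)+c(v_t,z_t)]\geq\gamma>0$ for all distinct codewords $u,v$ and all $z^k$. Concatenate it with a Gilbert code of relative distance $\delta\leq\frac12$, and pad with a letter of zero cost to reach any length. For large lengths the result is $\frac{\gamma\delta}{3k}$-separated, and its rate is at least $[(1-\delta)\log M-H_2(\delta)]/k-o(1)$. Letting $\delta\downarrow0$ shows that $\lim_{\Lambda'\downarrow0}\CZ(\Lambda')\geq\frac1k\log M$, as required.
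\end{proof}

On a compact interval $\Z$, the theorem covers every additive noise that has a density. Indeed, the characteristic function of the noise is nonzero near the origin, and the Fourier transform of $\mu$ is entire. It covers Poisson noise because the functions $z^je^{-z}$ span a dense subspace. For finite alphabets it gives the following extension of the $0$-$1$ case in \cite{AC99}.

\begin{corollary}
If the distinct vectors among the rows $W(\cdot|x,s)$ are linearly independent, then $\CA(\W)=\CD(\W)=\CZ(\W)$.
\end{corollary}
\begin{proof}
Let $\Z$ be the set of rows and $\Lambda=0$. Put $c(x,z)=0$ if $z$ is a row for the input $x$, and $c(x,z)=1$ otherwise. By linear independence, the noise is identifiable, and $K_x$ meets $K_{x'}$ exactly when $x$ and $x'$ share a row.
\end{proof}

\begin{theorem}\label{Th.GP}
Let $A,\Lambda,B>0$.
\begin{enumerate}
\item Consider the Gaussian channel $Y_t=u_t+s_t+G_t$ with i.i.d.\ noise $G_t\sim\mathcal{N}(0,\sigma^2)$, under the constraints $\|u\|^2\leq nA$ and $\|s\|^2\leq n\Lambda$. For every $\sigma$, we have $\CA=\CD=\CZ(\Lambda)$. This is the best rate of point sets in a ball of radius $\sqrt{nA}$ with mutual distances above $2\sqrt{n\Lambda}$, and
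\begin{align}
\tfrac12\log(A/\Lambda)-1\leq\CZ(\Lambda)\leq\log\big(1+\sqrt{A/\Lambda}\big) \;.
\label{Eq.Gauss}
\end{align}
\item Consider the Poisson channel $Y_t\sim\text{Poisson}(u_t+s_t)$ with $u_t\geq0$ and $\sum_tu_t\leq nA$, where the jammer picks the background intensities $s_t\in[0,B]$. With $m=A/B$,
\begin{align}
\CA=\CD=(1+m)\log(1+m)-m\log m \;.
\label{Eq.Poisson}
\end{align}
\end{enumerate}
\end{theorem}
\begin{proof}
1) Here $c(x,z)=(z-x)^2$. The function $f_x(y)=(y-x)^2-\sigma^2$ has mean exactly $c(x,z)$, and gives the distance decoder of \cite{SPBD}. The differences
\begin{align}
f_{u_t}(Y_t)-c(u_t,z_t)=2(z_t-u_t)G_t+G_t^2-\sigma^2
\end{align}
form a martingale difference sequence. Whichever codeword is sent, $\|z-u\|\leq2\sqrt{nA}+\sqrt{n\Lambda}$, so their sum has variance $O(n)$. The proof of (\ref{Eq.Sandwich}) thus applies with Chebyshev's inequality in place of Azuma's.

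To see that $\CZ$ is right-continuous, scale a $\Lambda$-separated codebook by $\gamma>1$. By Rogers' theorem \cite{R63}, a ball of radius $\gamma\sqrt{nA}$ can be covered by $\gamma^nn^{O(1)}$ balls of radius $\sqrt{nA}$. Keep the points in the most populated of these balls and translate it to the origin. This gives $\CZ(\gamma^2\Lambda)\geq\CZ(\Lambda)-\log\gamma$.

Finally, the balls of radius $2\sqrt{n\Lambda}$ around a maximal separated codebook cover the input ball, and the balls of radius $\sqrt{n\Lambda}$ are disjoint. Comparing volumes gives (\ref{Eq.Gauss}).

2) If $\lfloor u_t/B\rfloor=\lfloor v_t/B\rfloor$ for all $t$, the jammer can produce the intensities $\max(u_t,v_t)$ from both words. So a DI code has no more words than there are nonnegative integer vectors with sum at most $nm$. This number is $\binom{n+\lfloor nm\rfloor}{n}$, whose exponent is the right side of (\ref{Eq.Poisson}).

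Conversely, let $B'>B$ and restrict the input to $\{0,B',\ldots,jB'\}$. Apply Theorem~\ref{Th.Ident} with $\Z=[0,jB'+B]$, $\Lambda=0$ and $c(x,z)=\text{dist}(z,[x,x+B])$. The set of all words that meet the input constraint is $0$-separated. Its rate is the largest entropy of a law on $\{0,\ldots,j\}$ with mean at most $A/B'$. As $j\to\infty$ and $B'\downarrow B$, this tends to the entropy of the geometric law with mean $m$, which is (\ref{Eq.Poisson}).
\end{proof}

\section{Summary and Discussion}

The insensitivity of deterministic identification to noise, established for the DMC in \cite{SPBD}, survives the presence of a jammer. Against the standard jammer, invertible noise never changes the capacity of a finite AVC. For the Gaussian channel, any positive jamming power makes the capacity finite, but its value depends only on the ratio of the two powers.

For finite channels in which the correct letter is the most likely output, in the sense of Corollary~\ref{Co.Gap}, the standard jammer costs a number of bits that does not grow with the alphabet. The adaptive jammer can remove a constant fraction of the rate, even when every pair of codewords remains distinguishable. Our signed tests have very large variance, so the codes built from them are very long. We make no claim about their performance at moderate block lengths.

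We have not evaluated the capacity of every finite AVC. Lemma~\ref{Lem.Signed} is a multi-letter formula, and a general evaluation would include Shannon's zero-error problem. A more specific question is whether $\CD=\CZ$ holds for every finite AVC. Theorem~\ref{Th.Sym} refutes the corresponding statement for the adaptive jammer. For the standard jammer we prove no converse beyond (\ref{Eq.Pair}). In particular, we do not decide whether the gap in (\ref{Eq.Sym1}) is real, or whether $\CD<1$ in Example~\ref{Ex.BSC}.

\appendices
\section{Proof of Lemma~\ref{Lem.Signed}}\label{App.Signed}
Put $R(\lambda)=\sup_k\frac1k\log M_k(\lambda)$. This function is nondecreasing, so the limit exists. A DI code with both errors at most $\lambda/(1+\lambda)$ is a signed code with error $\lambda$, by the choice $g_u=(1+\lambda)\mathbf{1}_{\D_u^c}$. Hence $\CD(\W)\leq R(\lambda)$ for all $\lambda>0$.

Conversely, let $0<\lambda\leq\frac14$, and take a signed code $\U\subseteq\X^k$ with error $\lambda$ and size $M$. Use $\U$ as the alphabet of a Gilbert code of length $N$ and distance at least $2\lambda N$. To test the word $(u^{(1)},\ldots,u^{(N)})$, split the output into blocks $Y^{(1)},\ldots,Y^{(N)}$ of length $k$, and accept if
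\begin{align}
\sum_{i=1}^Ng_{u^{(i)}}(Y^{(i)})\leq N(\lambda+\lambda^2) \;.
\end{align}
Against the standard jammer, the summands are independent, and they are bounded by a constant that does not depend on $N$. If the tested word is sent, the sum has mean at most $N\lambda$. If the word sent differs from it in $j\geq2\lambda N$ blocks, the mean is at least $j-(N-j)\lambda\geq N(\lambda+2\lambda^2)$. By Hoeffding's inequality, both errors tend to zero uniformly as $N\to\infty$. Other block lengths are reached by appending fewer than $k$ unused letters. Therefore
\begin{align}
\CD(\W)\geq\frac{(1-2\lambda)\log M-H_2(2\lambda)}{k} \;.
\end{align}
It follows that $\CD(\W)\geq(1-2\lambda)R(\lambda)-H_2(2\lambda)$. Let $\lambda\downarrow0$. \qed

\section{The Second Lower Bound in Example~\ref{Ex.BSC}}\label{App.BSC}
We may take the crossover range to be $[0,p]$. For $p>2^{-12}$, the bound follows from $1+\log(1-p)\geq1-2p$. So let $p\leq2^{-12}$, and put $\kappa=p^{-1/3}\geq16$ and $\rho=6\kappa p$. Use the score $\varphi_{x,x'}(y)=\kappa\ind{y=x'}$ for $x'\neq x$, and let $F_x$ consist of the two endpoints of $K_x$. In the notation of Subsection~\ref{Sub.Direct}, every pair with $d_H(u,v)\leq3\rho k$ satisfies
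\begin{align}
\sum_wa_w^2\leq(1+\kappa^2p^2)^k\,(1+4/\kappa^2)^{d_H(u,v)}\leq\Gamma^k \;,\qquad\text{where }\Gamma=\exp(73\,p^{4/3}) \;.
\end{align}
Run the construction with this $\Gamma$, including only these pairs in the event $\mathcal{E}$. We obtain a codebook of size at least $\frac12\alpha2^k$ for which (\ref{Eq.Final}) holds whenever $d_H(u,v)\leq3\rho k$. To handle distant codewords, we use the modified test
\begin{align}
\tilde g_u=g_u+\alpha\sum_{w:\;d_H(u,w)>\rho k}\Phi_{u,w} \;.
\end{align}
The added function is nonnegative. On $K_u$ its mean is at most
\begin{align}
\alpha\sum_{j>\rho k}\binom kj(\kappa p)^j\leq\alpha\sum_{j\geq1}(e/6)^j\leq\alpha\leq\eta \;.
\end{align}
So $|\ip{\tilde g_u}{\bpi}|\leq3\eta$ on $K_u$, and $\ip{\tilde g_u}{\bpi}\geq1-3\eta$ on $K_v$ for codewords $v$ with $0<d_H(u,v)\leq3\rho k$.

Now let $v$ be a codeword with $j=d_H(u,v)>3\rho k$, and let $\bpi\in K_v$. All $\Phi_{u,w}$ are nonnegative, so
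\begin{align}
\tilde g_u\geq\Phi_{u,v}-\alpha\sum_{w:\;d_H(u,w)\leq\rho k}\Phi_{u,w} \;.
\end{align}
The mean of $\Phi_{u,v}$ is at least $(\kappa/2)^j$. The mean of the sum is at most
\begin{align}
\kappa^{\rho k}\prod_{t=1}^k\big(1+\Pr(Y_t\neq u_t)\big)\leq\kappa^{\rho k}\,2^je^{pk}\leq(\kappa/2)^j \;,
\end{align}
because $(\kappa/4)^j\geq\kappa^{j/2}\geq\kappa^{\rho k}4^{\rho k}$ and $\rho\geq p$. Thus $\ip{\tilde g_u}{\bpi}\geq(1-\alpha)(\kappa/2)^j\geq1$.

The codebook is therefore a signed code with error $3\eta/(1-3\eta)$. Lemma~\ref{Lem.Signed} gives $\CD(\W)\geq1-\log\Gamma\geq1-106\,p^{4/3}$. \qed

\end{document}
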